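\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\sn}{S^{n-1}}
\newcommand{\ko}{\mathcal K_o^n}
\newcommand{\C}{\mathcal C}
\newcommand{\Hm}{\mathcal H^{n-1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{The Gaussian Minkowski problem as a concave maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short variational proof of the existence and uniqueness theorem of Huang, Xi and Zhao for the non-normalized Gaussian Minkowski problem. The solution is the maximizer of a strictly concave functional on the convex bodies of Gaussian volume at least $1/2$. The proof uses no degree theory, approximation or partial differential equations, and it needs no symmetry. For smooth data, the solution is smooth by the regularity theory of the classical Minkowski problem.
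\end{abstract}

\maketitle

\section{Introduction}

Minkowski asked which measures on the unit sphere are surface area measures of convex bodies. His answer, as completed by Aleksandrov and by Fenchel and Jessen, rests on the fact that surface area measure is the derivative of volume. One solves an extremal problem, finds that the given measure is a multiple of the surface area measure of the extremal body, and removes the multiple by a dilation; see \cite{Sch}.

Now replace volume by the Gaussian probability measure $\gamma_n$ on $\rn$, $n\ge2$, whose density is
\[
\varphi(x)=(2\pi)^{-n/2}e^{-|x|^2/2}.
\]
Its derivative at a convex body $K$ is the \emph{Gaussian surface area measure} $S_{\gamma_n,K}$, defined in \eqref{def}. Write $\ko$ for the class of convex bodies with the origin in their interior. Huang, Xi and Zhao \cite{HXZ} posed the following question.

\medskip
\noindent\textbf{The Gaussian Minkowski problem.} For which finite Borel measures $\mu$ on $\sn$ is there a $K\in\ko$ with $S_{\gamma_n,K}=\mu$, and when does $\mu$ determine $K$?
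\medskip

Since $\gamma_n$ is not homogeneous, a dilation no longer removes the multiple. Restrictions are also needed. The total mass $|S_{\gamma_n,K}|$ is at most $4n^{1/4}$ by a theorem of Ball \cite{Ball}, and a small ball can have the same Gaussian surface area measure as a large one. The next three statements contain the main results of \cite{HXZ}, namely Theorems 1.1, 1.4 and 1.3 there, in this order.

\begin{theorem}[Uniqueness]\label{uniq}
If $K,L\in\ko$ satisfy $S_{\gamma_n,K}=S_{\gamma_n,L}$ and $\gamma_n(K),\gamma_n(L)\ge1/2$, then $K=L$.
\end{theorem}

\begin{theorem}[Existence]\label{main}
Let $\mu$ be a Borel measure on $\sn$ that is not concentrated on a closed hemisphere and has total mass $|\mu|<1/\sqrt{2\pi}$. Then exactly one $K\in\ko$ satisfies
\[
S_{\gamma_n,K}=\mu\qquad\text{and}\qquad\gamma_n(K)>1/2.
\]
If $\mu$ is even, then $K$ is origin-symmetric.
\end{theorem}

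An even measure that is concentrated on a closed hemisphere is concentrated on its boundary. So Theorem \ref{main} covers the case treated in \cite{HXZ}, that of even measures not concentrated in a proper subspace.

\begin{theorem}[Smooth solutions]\label{smooth}
Let $k\ge0$ be an integer, let $0<\alpha<1$, and let $f\in C^{k,\alpha}(\sn)$ be positive with $\int_{\sn}f\,dv<1/\sqrt{2\pi}$. Then there is exactly one $K\in\ko$ with $\gamma_n(K)>1/2$ whose support function $h$ lies in $C^{k+2,\alpha}(\sn)$ and solves
\begin{equation}\label{pde}
(2\pi)^{-n/2}e^{-\frac{|\nabla h|^2+h^2}{2}}\det(\nabla^2h+hI)=f.
\end{equation}
The boundary of $K$ is of class $C^{k+2,\alpha}$. If $f$ is even, then $K$ is origin-symmetric.
\end{theorem}

The statement in \cite{HXZ} is the case of $k=2$ and even $f$. Existence for measures that are not even is due to Feng, Liu and Xu \cite{FLX}.

What is new here is the existence proof. Consider the problem of maximizing
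\begin{equation}\label{J}
J(K)=\gamma_n(K)-\int_{\sn}h_K\,d\mu\qquad\text{subject to}\qquad\gamma_n(K)\ge1/2.
\end{equation}
A maximizer exists by Blaschke's selection theorem. It cannot have Gaussian volume exactly $1/2$: passing to its parallel bodies would then increase the first term at a rate of at least $1/\sqrt{2\pi}$, and the second only at the rate $|\mu|$. The constraint is therefore inactive. No Lagrange multiplier appears, and the Euler--Lagrange equation is $S_{\gamma_n,K}=\mu$. Uniqueness holds because $J$ is strictly concave on the constraint set.

We close the introduction with a comparison to earlier work. In \cite{HXZ}, equation \eqref{pde} is solved first. This takes a $C^0$ estimate based on John ellipsoids, a $C^2$ estimate, the Evans--Krylov theorem, and degree theory for fully nonlinear operators. General measures are then reached by approximation. The proof in \cite{FLX} also goes through degree theory and approximation, together with Caffarelli's regularity theorems. Degree theory remains the method for the extensions to $L_p$ and weighted problems in \cite{Liu,LLT}, and for the solutions of small Gaussian volume in \cite{CHLZ,Tang}. We know of no earlier proof of Theorem \ref{main} that avoids it.

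Variational methods have been used for \emph{normalized} solutions, for which $\mu=cS_{\gamma_n,K}$ with a factor $c$ that is not prescribed. The closest precedent for \eqref{J} is the unconstrained maximization of $\frac1\alpha\gamma_n(K)^\alpha-\int h_K\,d\mu$, $0<\alpha<1/n$, in \cite[Section 3.1]{HXZ}. That normalized result is neither used nor reproved here. Extremal problems with the Gaussian volume fixed, typically at $1/2$, appear in \cite{Liu,FHX,LLT}. Two further ideas come from \cite{HXZ}. One is to exclude the level $\gamma_n=1/2$ by the isoperimetric inequality, which there keeps solutions off the boundary of the set on which the degree is computed. The other is to derive uniqueness from Ehrhard's inequality. Our uniqueness proof is a variant of theirs in which an argument of Maurey \cite{Mau} replaces the equality case of that inequality.

Apart from basic convexity, Theorems \ref{uniq} and \ref{main} use only the three classical inequalities stated in Section \ref{ineq}. Caffarelli's theorems are needed only for Theorem \ref{smooth}.

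\section{Preliminaries}

The facts on convex bodies used below can be found in \cite{Sch}. A convex body is a compact convex set with nonempty interior, and $B$ is the closed unit ball. The support function $h_K(v)=\max_{x\in K}x\cdot v$ satisfies $h_{aK+bL}=ah_K+bh_L$ for $a,b\ge0$. The Wulff shape of a positive function $f\in C(\sn)$ is
\[
[f]=\{x\in\rn: x\cdot v\le f(v)\text{ for all }v\in\sn\}\in\ko.
\]
We have $h_{[f]}\le f$ on $\sn$, and $[h_K]=K$ for $K\in\ko$.

Let $K\in\ko$. At $\Hm$-almost every $x\in\partial K$ there is a unique outer unit normal $\nu_K(x)$. The map $(s,x)\mapsto sx$ from $(0,\infty)\times\partial K$ onto $\rn\setminus\{o\}$ has Jacobian $s^{n-1}x\cdot\nu_K(x)$. Hence, for Borel functions $g\ge0$,
\begin{equation}\label{polar}
\int_{\rn}g\,dx=\int_{\partial K}h_K(\nu_K(x))\int_0^\infty g(sx)s^{n-1}\,ds\,d\Hm(x).
\end{equation}

Let $\C$ be the class of compact convex sets $K$ with $\gamma_n(K)\ge1/2$. It contains all large centered balls. Moreover $\C\subset\ko$. Indeed, if the origin is not interior to $K$, then $K$ is a bounded subset of a half-space whose boundary passes through the origin, and so $\gamma_n(K)<1/2$.

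\section{Gaussian surface area measure and its variational formula}

The surface area measure $S_K$ of $K\in\ko$ is the image under $\nu_K$ of $\Hm$ on $\partial K$. The Gaussian surface area measure is the image of $\varphi\,d\Hm$; that is,
\begin{equation}\label{def}
\int_{\sn}f\,dS_{\gamma_n,K}=\int_{\partial K}f(\nu_K(x))\varphi(x)\,d\Hm(x),\qquad f\in C(\sn).
\end{equation}

The following Gaussian form of Aleksandrov's lemma is \cite[Theorem 3.3]{HXZ}. We prove it in full. The idea of differentiating along rays is from \cite{HLYZ}.

\begin{lemma}\label{var}
For $K\in\ko$ and $f\in C(\sn)$,
\[
\frac{d}{dt}\Big|_{t=0}\gamma_n([h_K+tf])=\int_{\sn}f\,dS_{\gamma_n,K}.
\]
\end{lemma}

\begin{proof}
Put $h=h_K$ and $h_t=h+tf$, with $|t|$ so small that $h_t>0$. For $x\in\partial K$, define $s_t=s_t(x)>0$ by $s_tx\in\partial[h_t]$. Fix a point $x$ with a unique normal $\nu$. Since $s_tx\in[h_t]$, we have $s_th(\nu)=s_tx\cdot\nu\le h_t(\nu)$. Since $s_tx$ is a boundary point, some $v_t\in\sn$ satisfies $h_t(v_t)=s_tx\cdot v_t\le s_th(v_t)$. Thus
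\[
t\,\frac{f(v_t)}{h(v_t)}\le s_t-1\le t\,\frac{f(\nu)}{h(\nu)},
\]
and in particular $|s_t-1|\le|t|\max|f/h|$. As $t\to0$, every accumulation point $v$ of $v_t$ satisfies $h(v)=x\cdot v$, and so equals $\nu$. Therefore $(s_t-1)/t\to f(\nu)/h(\nu)$. By \eqref{polar},
\[
\frac{\gamma_n([h_t])-\gamma_n(K)}{t}=\int_{\partial K}h(\nu_K(x))\,\frac1t\int_1^{s_t(x)}\varphi(sx)s^{n-1}\,ds\,d\Hm(x).
\]
The integrand is uniformly bounded and tends to $f(\nu_K(x))\varphi(x)$ almost everywhere. Dominated convergence and \eqref{def} finish the proof.
\end{proof}

\section{Inequalities in Gaussian probability space}\label{ineq}

Let $\Phi(a)=(2\pi)^{-1/2}\int_{-\infty}^ae^{-s^2/2}\,ds$. We use the following inequalities, none of them with its equality case. In the first two, $K$ and $L$ are convex bodies.

\smallskip
\emph{The Gaussian isoperimetric inequality} \cite{Bor,ST}. If $\gamma_n(K)=1/2$, then
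\begin{equation}\label{iso}
\gamma_n(K+tB)\ge\Phi(t)\qquad\text{for all }t>0.
\end{equation}

\emph{Ehrhard's inequality} \cite{Ehr}. If $\gamma_n(K)=\Phi(a)$ and $\gamma_n(L)=\Phi(b)$, then
\begin{equation}\label{ehr}
\gamma_n((1-t)K+tL)\ge\Phi((1-t)a+tb)\qquad\text{for }0<t<1.
\end{equation}

\emph{The Pr\'ekopa--Leindler inequality} \cite[Section 7.1]{Sch}. If $F,G,H\ge0$ are integrable on $\rn$ and $H(\frac{x+y}2)^2\ge F(x)G(y)$ for all $x,y$, then $(\int H)^2\ge\int F\int G$.

\begin{lemma}\label{conc}
If $K,L\in\C$ and $0<t<1$, then
\begin{equation}\label{concave}
\gamma_n((1-t)K+tL)\ge(1-t)\gamma_n(K)+t\gamma_n(L).
\end{equation}
For $t=1/2$, equality holds only if $K=L$.
\end{lemma}

\begin{proof}
In \eqref{ehr} we have $a,b\ge0$, and $\Phi$ is strictly concave on $[0,\infty)$. This gives \eqref{concave}. It also shows that equality at $t=1/2$ forces $a=b$, so that $K$, $L$ and $M=\frac12(K+L)$ have the same Gaussian volume.

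Suppose this is the case, and let $d(x)$ be the distance from $x$ to $L$. We follow Maurey \cite{Mau}. Because
\[
\varphi\Big(\frac{x+y}2\Big)^2=e^{|x-y|^2/4}\varphi(x)\varphi(y),
\]
the Pr\'ekopa--Leindler inequality applies to $F=\mathbf 1_Ke^{d^2/4}\varphi$, $G=\mathbf 1_L\varphi$ and $H=\mathbf 1_M\varphi$. It gives
\[
\int_Ke^{d^2/4}\,d\gamma_n\le\frac{\gamma_n(M)^2}{\gamma_n(L)}=\gamma_n(K).
\]
So the continuous function $d$ vanishes on $K$, that is, $K\subset L$. In the same way $L\subset K$.
\end{proof}

\section{Uniqueness of the solution}

\begin{proof}[Proof of Theorem \ref{uniq}]
Let $\mu=S_{\gamma_n,K}=S_{\gamma_n,L}$ and $M=\frac12(K+L)$. By \eqref{concave}, $M\in\C$. Since $(1-t)K+tM=[h_K+t(h_M-h_K)]$, inequality \eqref{concave} and Lemma \ref{var} give
\[
\gamma_n(M)-\gamma_n(K)\le\lim_{t\to0^+}\frac{\gamma_n((1-t)K+tM)-\gamma_n(K)}{t}=\int_{\sn}(h_M-h_K)\,d\mu.
\]
The same holds with $L$ in place of $K$. Add the two inequalities and use $2h_M=h_K+h_L$ to get $2\gamma_n(M)\le\gamma_n(K)+\gamma_n(L)$. By Lemma \ref{conc}, $K=L$.
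\end{proof}

\section{Existence of solutions}

\subsection{General measures}

\begin{proof}[Proof of Theorem \ref{main}]
Let $J$ be the functional in \eqref{J}.

\smallskip
\emph{Step 1: $J$ attains its maximum on $\C$.} Since $\mu$ is not concentrated on a closed hemisphere, the continuous function $u\mapsto\int(u\cdot v)_+\,d\mu(v)$ has a positive minimum $c$ on $\sn$. If $x\in K\in\C$, then $h_K(v)\ge(x\cdot v)_+$ because $o\in K$. Hence
\[
J(K)\le1-c\max_{x\in K}|x|.
\]
So a maximizing sequence $K_i\in\C$ is uniformly bounded. By Blaschke's selection theorem we may assume that $h_{K_i}\to h_K$ uniformly on $\sn$ for some compact convex set $K$. For each $\varepsilon>0$ we eventually have $K_i\subset K+\varepsilon B$, and therefore $\gamma_n(K)\ge\limsup\gamma_n(K_i)$. Thus $K\in\C$, and $K$ is a maximizer.

\smallskip
\emph{Step 2: $\gamma_n(K)>1/2$.} Suppose that $\gamma_n(K)=1/2$. For $t>0$ we have $K+tB\in\C$, and by \eqref{iso},
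\[
J(K+tB)-J(K)\ge\Phi(t)-\Phi(0)-t|\mu|.
\]
Since $\Phi'(0)=1/\sqrt{2\pi}>|\mu|$, the right side is positive for small $t$. This contradicts maximality.

\smallskip
\emph{Step 3: $S_{\gamma_n,K}=\mu$.} Let $f\in C(\sn)$ and $K_t=[h_K+tf]$. By Lemma \ref{var}, $\gamma_n(K_t)$ is continuous at $t=0$, so Step 2 shows that $K_t\in\C$ for small $t$ of either sign. Since $h_{K_t}\le h_K+tf$,
\[
\gamma_n(K_t)-\int_{\sn}(h_K+tf)\,d\mu\le J(K_t)\le J(K),
\]
with equality at $t=0$. The left side therefore has derivative zero at $t=0$. By Lemma \ref{var}, $\int f\,dS_{\gamma_n,K}=\int f\,d\mu$. As $f$ is arbitrary, $S_{\gamma_n,K}=\mu$.

\smallskip
The solution is unique by Theorem \ref{uniq}. If $\mu$ is even, then $-K$ is a solution with the same Gaussian volume, so $K=-K$.
\end{proof}

\subsection{Smooth data}

The only further ingredient is the regularity theorem for the \emph{classical} Minkowski problem. It was also applied to the Gaussian problem in \cite{FLX}.

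\begin{theorem}[Caffarelli \cite{Caf1,Caf2,Caf3}]\label{caf}
Let $K\in\ko$ and $dS_K=g\,dv$, where $g$ lies between two positive constants. Then $h_K\in C^{1,\beta}(\sn)$ for some $0<\beta<1$. If in addition $g\in C^{j,\alpha}(\sn)$ with $j\ge0$ and $0<\alpha<1$, then $h_K\in C^{j+2,\alpha}(\sn)$.
\end{theorem}

Caffarelli works in Euclidean domains, so we recall the standard reduction (compare \cite{BBC}). For $e\in\sn$, the convex function $u(y)=h_K(e+y)$ on $e^\perp$ is an Aleksandrov solution of
\[
\det D^2u=(1+|y|^2)^{-\frac{n+1}2}\,g\Big(\frac{e+y}{|e+y|}\Big).
\]
Since $u(y)\to\infty$ as $|y|\to\infty$, it is not affine on any line. The set where $u$ agrees with a supporting affine function therefore has an extreme point, and by \cite{Caf1} it is a single point. So $u$ is strictly convex. The interior $C^{1,\beta}$ and $C^{2,\alpha}$ estimates of \cite{Caf3,Caf2} then apply, and Schauder theory gives the cases $j\ge1$.

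\begin{proof}[Proof of Theorem \ref{smooth}]
Whenever $h=h_K$ is of class $C^1$, the only point of $\partial K$ with normal $v$ is $\nabla h(v)+h(v)v$, and \eqref{def} becomes
\begin{equation}\label{dens}
dS_{\gamma_n,K}=(2\pi)^{-n/2}e^{-\frac{|\nabla h|^2+h^2}2}\,dS_K.
\end{equation}
If $h$ is of class $C^2$, then also $dS_K=\det(\nabla^2h+hI)\,dv$. For such $h$, equation \eqref{pde} is thus equivalent to $dS_{\gamma_n,K}=f\,dv$. It remains to show that the body $K$ given by Theorem \ref{main} for $d\mu=f\,dv$ has the stated regularity.

On $\partial K$ the function $\varphi$ lies between positive constants. Hence $S_K$ has a density $g$ between positive constants, and $h\in C^{1,\beta}$ by Theorem \ref{caf}. By \eqref{dens},
\[
g=(2\pi)^{n/2}f\,e^{\frac{|\nabla h|^2+h^2}2}.
\]
So $g$ is H\"older continuous, and Theorem \ref{caf} gives $h\in C^2\subset C^{1,\alpha}$. If $h\in C^{j+1,\alpha}$ with $0\le j\le k$, then $g\in C^{j,\alpha}$, and so $h\in C^{j+2,\alpha}$. By induction, $h\in C^{k+2,\alpha}$.

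Finally, $\nabla^2h+hI$ is positive definite by \eqref{pde}. So $\nu_K$ is the inverse of the $C^{k+1,\alpha}$ diffeomorphism $v\mapsto\nabla h(v)+h(v)v$, and $\partial K$ is of class $C^{k+2,\alpha}$.
\end{proof}

\end{document}
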